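\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\title{Twisted Modules and $C_2$-Cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Li says that regular vertex operator algebras are
$C_2$-cofinite. Sun and Yang have proved the twisted analog for unitary
algebras, and have left it open for simple algebras of CFT type. We prove
it for every simple vertex operator algebra whose twisted sector is not
zero. The algebra need not be unitary, self-dual, finitely generated or of
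CFT type.

In fact one module is enough. If a simple vertex operator algebra is not
$C_2$-cofinite, then each of its non-zero ordinary twisted modules has a
non-split extension by a weak module on which $L_0$ has no eigenvectors.
\end{abstract}

\section{Introduction}

Zhu \cite{Z} called attention to the condition that the quotient of a
vertex operator algebra $V$ by the span $C_2(V)$ of all $a_{(-2)}b$ be
finite dimensional. Its meaning in representation theory became clear
later. Dong, Li and Mason \cite{DLM1} called $V$ regular if every weak
module is a direct sum of irreducible ordinary ones, and Li \cite{Li2}
proved that regular algebras are $C_2$-cofinite. For algebras of CFT type,
Abe, Buhl and Dong \cite{ABD} showed that regularity amounts to
rationality together with $C_2$-cofiniteness. Miyamoto \cite{M} found a
version without complete reducibility.

Orbifold theory requires the same notions for modules twisted by an
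automorphism $g$ of finite order, see \cite{DLM2}. Yamauchi \cite{Y} proved
that a $g$-rational $C_2$-cofinite algebra of CFT type is $g$-regular. The
converse is harder, because Li's argument is applied to $V$ as a module over
itself, and $V$ is not a twisted module. After a result for a class of inner
automorphisms, Sun and Yang \cite{SY} proved the converse for unitary $V$.
Their method needs self-duality, and it needs regularity for both $g$ and
$g^{-1}$. They also gave a non-simple counterexample, and left the case of
simple algebras of CFT type open \cite[Section 1.2]{SY}. Twisted regularity
is also the subject of the recent preprint \cite{TR}. We have seen only a
part of it and cannot exclude some overlap.

We prove here that a simple $g$-regular vertex operator algebra is
$C_2$-cofinite as soon as it has a non-zero $g$-twisted module
(Corollary \ref{regular}). Without such a module $g$-regularity holds
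vacuously, and we say nothing about that case. Negative weights are allowed,
and no invariant form is assumed. The result follows from
Theorem \ref{main}, which shows that failure of $C_2$-cofiniteness is visible
in every single ordinary twisted module. For self-dual algebras of CFT type
we also bound $\dim V/C_2(V)$ in terms of any one such module.

The proof follows subspaces on which each field has a pole of bounded order.
Such a subspace can be carried from $V$ into any twisted module without loss
of dimension. If $V$ is self-dual, the orthogonal complement of $C_2(V)$ is
one. Most of the work goes into finding a substitute when $V$ is not
self-dual. For this we use a filtration and a degree estimate due to Dong,
Gao, Ren and Zhu \cite{DGRZ}. They assume CFT type and finite strong
generation, so we give full proofs of the versions that we need.

Section 2 fixes the definitions and recalls Li's construction. Section 3
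passes from the algebra to a module. Section 4 introduces the filtration and
splits the problem into two cases, which are treated in Sections 5 and 6.
The results are assembled in Section 7, and Section 8 lists what remains
unclear. For the basic theory we refer to \cite{LL}.

\section{Bounded subspaces of twisted modules}

This section introduces the notion on which the paper is built, and explains
how it leads to weak modules.

We work over $\CC$. Throughout, $V=\oplus_{n\geq n_0}V_n$ is a simple vertex
operator algebra with integer weights and finite dimensional $V_n$. Here
$n_0$ may be negative. Simple means that $0$ and $V$ are the only subspaces
stable under all modes $a_{(n)}$. The vacuum is $\vac$, the conformal vector
is $\omega$, and we put $L_n=\omega_{(n+1)}$ and $T=L_{-1}$. One says that
$V$ is of CFT type if it has no negative weights and $V_0=\CC\vac$.

Let $g$ be an automorphism of order $t$. For $\alpha\in\frac1t\ZZ/\ZZ$ let
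$V^\alpha$ be the eigenspace of $g$ with eigenvalue $e^{2\pi i\alpha}$. A
\emph{weak $g$-twisted module} is a space $M$ with operators $a_{(n)}$ for
$a\in V^\alpha$ and $n\in\alpha+\ZZ$, which depend linearly on $a$. For other
$n$ we put $a_{(n)}=0$. One requires that $\vac_{(n)}=\delta_{n,-1}$, that
$a_{(n)}w=0$ for large $n$ when $a$ and $w$ are fixed, and that
\begin{multline}\label{borcherds}
\sum_{j\geq0}\binom mj (a_{(l+j)}b)_{(m+k-j)}\\
=\sum_{j\geq0}(-1)^j\binom lj
\bigl(a_{(m+l-j)}b_{(k+j)}-(-1)^l\,b_{(k+l-j)}a_{(m+j)}\bigr)
\end{multline}
for $a\in V^\alpha$, $b\in V^\beta$, $m\in\alpha+\ZZ$, $k\in\beta+\ZZ$ and
$l\in\ZZ$. The case $l=0$ is the commutator formula. On $V$ itself
(\ref{borcherds}) holds with all indices integer.

The module is \emph{ordinary} if it is the sum of finite dimensional
eigenspaces $M_\lambda$ of $L_0$, and for each $\lambda$ we have
$M_{\lambda+s}=0$ for all sufficiently negative $s\in\frac1t\ZZ$. The mode
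$a_{(n)}$ then changes weights by $\wt a-n-1$. The algebra is
\emph{$g$-regular} if each weak $g$-twisted module is a direct sum of
irreducible ordinary ones.

\begin{dfn}
A subset $S$ of $V$, or of a twisted module, is \emph{bounded} if for every
$a\in V$ there is a number $N(a)$ such that $a_{(n)}S=0$ for all
$n\geq N(a)$.
\end{dfn}

It is enough to check this for $a$ in a spanning set of $V$. The span of a
bounded set is bounded. In an ordinary module, so is the set of homogeneous
components of its elements.

For an ordinary twisted module $M$ the modes act on
$\overline M=\prod_\lambda M_\lambda$. We denote by $\widehat M$ the space of
$w\in\overline M$ such that, for each $a$, we have $a_{(n)}w=0$ for large
$n$. This construction is Li's \cite{Li2}; for the twisted case see also
\cite[Section 4]{SY}.

\begin{prop}\label{completion}
The space $\widehat M$ is a weak $g$-twisted module, and $L_0$ has no
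eigenvectors in $\widehat M/M$. If $M$ has a bounded subspace of infinite
dimension, then $\widehat M\neq M$ and $M$ is not a direct summand of
$\widehat M$.
\end{prop}

\begin{proof}
The commutator formula has finitely many terms, so it holds on
$\overline M$. It shows that $\widehat M$ is stable under all modes. Let $a$
and $b$ be homogeneous and let $w\in\widehat M$. Their modes kill $w$ only if
they kill every component $w_\lambda$. Hence the sums in (\ref{borcherds}),
applied to $w_\lambda$, terminate at a place independent of $\lambda$. The
identity for $w$ then follows from the identities for its components.

If $(L_0-\mu)w\in M$, then $w_\lambda=0$ for almost all $\lambda$, so
$w\in M$. This proves the claim about eigenvectors.

Given a bounded subspace of infinite dimension, we can choose a bounded
sequence of non-zero homogeneous vectors of distinct weights. Their sum lies
in $\widehat M$ and not in $M$.

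Finally, suppose that $\pi:\widehat M\to M$ is a module map which is the
identity on $M$. Rescaling the components of a vector does not take it out of
$\widehat M$. So for $w\in\widehat M$ we have
$w-w_\lambda\in(L_0-\lambda)\widehat M$, which gives
$\pi(w)_\lambda=w_\lambda$ for all $\lambda$. Then $w=\pi(w)\in M$ for every
$w$, a contradiction.
\end{proof}

\section{From the algebra to a module}

We now show that every bounded subspace of $V$ has a copy in each twisted
sector. Fix a non-zero ordinary $g$-twisted module $M$ and a non-zero vector
$w\in M_\mu$. Define
$$\Phi:V\to\overline M,\qquad \Phi(y)=\sum_k y_{(k)}w.$$
Thus $\Phi(y)$ is the value of $Y(y,z)w$ at $z=1$. Its components have
weights in $\mu+\frac1t\ZZ$. We order this set in the obvious way, and the
weights of $M$ in it are bounded below.

\begin{lem}
Let $a\in V^\alpha$ be homogeneous, and let $m\in\alpha+\ZZ$ be such that
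$a_{(m+j)}w=0$ for all $j\geq0$. Then for all $y\in V$ and $l\in\ZZ$
\begin{equation}\label{ward}
\sum_{j\geq0}\binom mj\Phi(a_{(l+j)}y)
=\sum_{j\geq0}(-1)^j\binom lj\,a_{(m+l-j)}\Phi(y).
\end{equation}
\end{lem}

\begin{proof}
The sum on the left is finite. The sum on the right is finite in each weight,
because the degree of $a_{(m+l-j)}$ grows with $j$ and the weights of
$\Phi(y)$ are bounded below. By linearity we may take $y$ homogeneous and in
some $V^\beta$. Then the components of (\ref{ward}) are the identities
(\ref{borcherds}) with $b=y$, applied to $w$, one for each $k\in\beta+\ZZ$.
\end{proof}

The next statement is a variant of the linear independence lemma of Dong and
Mason \cite{DM1}.

\begin{prop}\label{injective}
The map $\Phi$ is injective.
\end{prop}

\begin{proof}
Let $\Phi(y)=0$, and let $a\in V^\alpha$ be homogeneous. The right hand side
of (\ref{ward}) vanishes. Since $a_{(l)}y=0$ for large $l$, descending
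induction gives $\Phi(a_{(l)}y)=0$ for every $l$. So the kernel is stable
under all modes. It is not all of $V$, because $\Phi(\vac)=w$.
\end{proof}

\begin{prop}\label{transfer}
If $S\subseteq V$ is a bounded subspace, then $M$ has a bounded subspace $S'$
of the same dimension. More precisely, let $a$ and $m$ be as in (\ref{ward}),
and let $N\geq0$ be an integer with $a_{(n)}S=0$ for $n\geq N$. Then
$a_{(m+N)}S'=0$.
\end{prop}

\begin{proof}
For non-zero $y\in S$ let $y'$ be the non-zero component of $\Phi(y)$ of
lowest weight, and let $S'$ be the span of all $y'$. Filter $S$ by the weight
of $y'$. The steps have finite codimension, and their intersection is zero by
Proposition \ref{injective}. The associated graded space is $S'$, so
$\dim S'=\dim S$.

For $l=N$ and $y\in S$ equation (\ref{ward}) reads
$$\sum_{j=0}^N(-1)^j\binom Nj\,a_{(m+N-j)}\Phi(y)=0.$$
The operator of smallest degree here is the one with $j=0$. Therefore the
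component of lowest possible weight is $a_{(m+N)}y'$, and it must vanish.
This applies to all large $m\in\alpha+\ZZ$, so $S'$ is bounded.
\end{proof}

\section{A filtration attached to the $C_2$-algebra}

The automorphism plays no role in the next three sections. We assume that
$V\neq C_2(V)$ and look for large bounded subspaces of $V$.

Recall from \cite{Z} that $C_2(V)$ contains $TV$ and all $a_{(n)}b$ with
$n\leq-2$, and that $a_{(-1)}b$ makes $R=V/C_2(V)$ a graded commutative
algebra with unit. Homogeneous elements of negative degree are nilpotent, so
they generate a proper ideal. The quotient by this ideal is non-negatively
graded. We project it to its degree zero part, which is a non-zero finite
dimensional algebra, and choose a character there. The result is a linear
function $p:V\to\CC$ with
\begin{gather*}
p(\vac)=1,\qquad p(V_n)=0\ \ (n\neq0),\qquad p(C_2(V))=0,\\
p(a_{(-1)}b)=p(a)p(b).
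\end{gather*}
Put $B_n(a,b)=p(a_{(n)}b)$. For homogeneous $a$ and $b$ this is zero unless
$\wt a+\wt b=n+1$. Since $p\circ T=0$, skew-symmetry and translation
covariance give
\begin{equation}\label{forms}
\begin{gathered}
B_n(a,b)=(-1)^{n+1}B_n(b,a),\\
B_n(a,Tb)=-B_n(Ta,b)=nB_{n-1}(a,b).
\end{gathered}
\end{equation}

\begin{dfn}
(\cite{DGRZ}) For $r\geq0$ let $E_r$ be the space of $a\in V$ such that
$B_n(a,V)=0$ for all $n\leq r-2$.
\end{dfn}

These are graded subspaces which decrease with $r$. We have $E_0=V$,
$E_1=\ker p$ and $TE_r\subseteq E_{r+1}$.

\begin{lem}\label{separated}
The intersection of all $E_r$ is zero.
\end{lem}

\begin{proof}
For $a\neq0$ the span of all $b_{(n)}a$ is the submodule generated by $a$
\cite[Proposition 4.5.6]{LL}, so it is $V$. Hence some $B_n(b,a)$ is not
zero, and we apply (\ref{forms}).
\end{proof}

The following estimate and its proof are taken from
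\cite[Lemma 3.2]{DGRZ}, and adapted to our setting.

\begin{prop}\label{excess}
Let $a^i\in E_{r_i}$ be homogeneous, $1\leq i\leq k$. If
$\sum_i(r_i-2\wt a^i)>0$, then
$p(a^1_{(n_1)}\cdots a^k_{(n_k)}\vac)=0$ for all integers $n_i$.
\end{prop}

\begin{proof}
Consider
$$f=p\bigl(Y(a^1,z_1)\cdots Y(a^k,z_k)\vac\bigr),\qquad
P=f\prod_{i<j}(z_i-z_j)^N.$$
For large $N$ locality allows us to reorder the fields in $P$. With the
$i$-th field in the last place, we see that $P$ has no negative powers of
$z_i$. With this field in the first place, we see that the degree in $z_i$ is
at most $d_i=N(k-1)-r_i$. So $P$ is a polynomial. It is homogeneous of degree
$D=Nk(k-1)/2-\sum\wt a^i$. It is killed by $\sum\partial/\partial z_i$,
because $p\circ T=0$ and $T\vac=0$.

Polynomials of degree at most $d_i$ in each $z_i$ form a finite dimensional
representation of $\mathfrak{sl}_2$ with lowering operator
$\sum\partial/\partial z_i$. The weight of $P$ in it is
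$$2D-\sum d_i=\sum(r_i-2\wt a^i)>0.$$
The lowering operator is injective in positive weights, so $P=0$. Since $f$
lies in the field $\CC((z_1))\cdots((z_k))$, we get $f=0$.
\end{proof}

The form $B_1$ is symmetric on $V_1$. Let $U\subseteq V_1$ be its radical. By
weights and (\ref{forms}), $U\subseteq E_3$. We also have $\omega\in E_3$,
because $p(\omega)=0$ and $p\circ T=p\circ L_0=0$. The argument now depends on
whether $p\circ L_1$ vanishes on $U$.

\section{The case of a null current}

Here we suppose that there is $u\in U$ with $\kappa=p(L_1u)\neq0$. The
powers of $u$ then supply the subspace we need.

\begin{prop}\label{null}
The vectors $y_k=u_{(-1)}^k\vac$, $k\geq0$, span a bounded subspace of
infinite dimension.
\end{prop}

\begin{proof}
The $y_k$ have distinct weights, so for the dimension it is enough to show
that they are not zero. Write $L_1u=\kappa\vac+c$ with $c\in E_1\cap V_0$.
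The commutator formula gives
$$[L_1,u_{(-1)}]=\kappa+u_{(0)}+c_{(-1)}.$$
In $p(L_1^ky_k)$ we move the last $L_1$ to the right until it meets the
vacuum. A term with $u_{(0)}$ or $c_{(-1)}$ contains $k-1$ modes of $\omega$
and $k$ modes of $u$ or $c$. In the sum of Proposition \ref{excess}, each
$\omega$ contributes $-1$ and each $u$ or $c$ contributes $1$. So these terms
vanish, and induction gives
$$p(L_1^ky_k)=k!\,\kappa^k\neq0.$$

Now let $a\neq0$ be homogeneous. We claim that only finitely many of the words
\begin{equation}\label{words}
v=u_{(j_1)}\cdots u_{(j_s)}a,\qquad s\geq0,\quad j_i\geq0,
\end{equation}
are non-zero. Such a word has weight $\wt a-\sum j_i\geq n_0$, which bounds
$\sum j_i$. By Lemma \ref{separated} there is $r$ such that $E_r$ has zero
intersection with the finite dimensional space $\oplus_{n\leq\wt a}V_n$. So
if $v\neq0$, there are $n\leq r-2$ and a homogeneous $b$ with
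$p(b_{(n)}v)\neq0$. We have $\wt b=n+1-\wt v\leq r-1-n_0$. Apply
Proposition \ref{excess}, writing $a=a_{(-1)}\vac$ and regarding $a$ and $b$
as elements of $E_0$. It gives $s\leq2\wt a+2\wt b$, which proves the claim.

Let $N(a)$ be the maximum of $\sum(j_i+1)$ over the non-zero words
(\ref{words}). Then $N(a)\geq0$, and $N(u_{(j)}a)\leq N(a)-j-1$ whenever
$u_{(j)}a\neq0$. We show by induction on $k$, for all $a$ at once, that
$a_{(n)}y_k=0$ for $n\geq N(a)$. For $k=0$ this is the vacuum axiom. The
induction step follows from
$$a_{(n)}y_{k+1}=u_{(-1)}a_{(n)}y_k
-\sum_{j\geq0}(-1)^j(u_{(j)}a)_{(n-1-j)}y_k.\qedhere$$
\end{proof}

\begin{rem}
This case does occur. The twisted Heisenberg--Virasoro vertex algebra at
level zero \cite{B} has a current $u$ with $u_{(1)}u=0$ and $L_1u\neq0$, and
$u$ spans its weight one space.
\end{rem}

\section{The case of a shifted grading}

Now we suppose that $p(L_1U)=0$. We shall change the grading of $V$ so that
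the forms $B_n$ can serve as an invariant form, and then take the orthogonal
complement of $C_2(V)$. Shifts of the conformal vector were studied in
\cite{DM2}, and a vector like the $e$ below appears in \cite{DGRZ}. The link
between $L_1V_1$ and invariant forms goes back to \cite{Li1}.

\begin{lem}\label{shift}
There is $e\in V_2$ with $e_{(0)}=T$ such that $H=e_{(1)}$ and $K=e_{(2)}$
satisfy $p\circ H=p\circ K=0$. Let $V[d]$ be the generalized eigenspaces of
$H$. Then $V=\oplus_dV[d]$,
$$V[d]_{(n)}V[d']\subseteq V[d+d'-n-1],$$
and $e$ may be chosen in $V[2]$.
\end{lem}

\begin{proof}
The function $p\circ L_1$ on $V_1$ vanishes on the radical of $B_1$. So there
is $h\in V_1$ with $2B_1(h,a)=p(L_1a)$ for all $a\in V_1$. For $c\in V_0$ we
get
$$2B_0(h,c)=2B_1(h,Tc)=p(L_1Tc)=p(2L_0c+TL_1c)=0.$$
Put $e=\omega+Th$. Then $e_{(0)}=T$, $H=L_0-h_{(0)}$ and $K=L_1-2h_{(1)}$,
and the two equations above say that $p\circ K=0$ and $p\circ H=0$.

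The operator $H$ preserves each $V_n$, so $V$ is the sum of the $V[d]$. The
commutator formula gives
\begin{equation}\label{comm}
\begin{aligned}
{[H,a_{(n)}]}&=\bigl((H-n-1)a\bigr)_{(n)},\\
[K,a_{(n)}]&=\bigl((2H-n-2)a\bigr)_{(n+1)}+(Ka)_{(n)}.
\end{aligned}
\end{equation}
The first line proves the rule for products. With respect to the new grading
$T$ and $H$ have degrees $1$ and $0$, and $p$ vanishes on $V[d]$ for
$d\neq0$. Replace $e$ by its component in $V[2]$. This does not change
$e_{(0)}$ and $e_{(1)}$. It replaces $K$ by its component of degree $-1$,
which still satisfies $p\circ K=0$.
\end{proof}

We fix such an $e\in V_2\cap V[2]$. Formulas (\ref{comm}) remain valid, and
translation covariance gives $[H,T]=T$ and $[K,T]=2H$. Applying $p$ to
(\ref{comm}), we obtain
\begin{gather}
B_n(Ha,b)+B_n(a,Hb)=(n+1)B_n(a,b),\label{wardH}\\
B_n(a,Kb)+B_{n+1}\bigl((2H-n-2)a,b\bigr)+B_n(Ka,b)=0.\label{wardK}
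\end{gather}
By (\ref{wardH}), the spaces $E_r$ are stable under $H$.

\begin{prop}\label{positive}
The space $V[d]$ is zero unless $2d$ is a non-negative integer, and
$V[0]=\CC\vac$. Moreover, $[H,K]=-K$.
\end{prop}

\begin{proof}
Let $a\in E_r$ with $r\geq1$. Equation (\ref{wardK}) for $n\leq r-3$ shows
that $Ka\in E_{r-1}$. For $n=r-2$ it reads
$$B_{r-1}\bigl((2H-r)a,b\bigr)=-B_{r-2}(Ka,b).$$
If $r=1$, the right hand side is $-p(Ka)p(b)=0$. If $r\geq2$, it is
$B_{r-1}(TKa,b)/(r-1)$ by (\ref{forms}). Thus
\begin{equation}\label{symbol}
(2H-r)a\equiv\frac1{r-1}\,TKa\pmod{E_{r+1}},
\end{equation}
where the right hand side is read as zero for $r=1$.

So $H$ acts as $1/2$ on $E_1/E_2$. For $r\geq2$ it acts as $r/2$ on the
cokernel of $T:E_{r-1}/E_r\to E_r/E_{r+1}$, and $T$ raises eigenvalues by
one. By induction, all eigenvalues of $H$ on $E_r/E_{r+1}$ lie in
$\frac12\ZZ_{>0}$. By Lemma \ref{separated} the same is true on $E_1$. Since
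$V=\CC\vac\oplus E_1$, the first statement follows.

As $e_{(n)}e\in V[3-n]$, we now know that $e_{(3)}e\in\CC\vac$ and that the
higher products vanish. Skew-symmetry for $e_{(2)}e$ gives
$2e_{(2)}e=Te_{(3)}e=0$. Skew-symmetry for $e_{(0)}e$ then gives $2Te=THe$. A
vector killed by $T$ has no non-zero modes with non-negative index. Hence
$(He)_{(2)}=2K$, and $[H,K]=-K$ by (\ref{comm}).
\end{proof}

Put $Q[d]=V[d]\cap\ker K$. This space is stable under $H$ and under $L_0$.

\begin{prop}\label{dual}
For each $d\in\frac12\ZZ_{\geq0}$ the following statements hold.

(a) We have $Q[d]\subseteq E_{2d}$ and $Q[d]\cap E_{2d+1}=0$, and $H$ acts on
$Q[d]$ as the scalar $d$.

(b) We have $V[d]=Q[d]+TV[d-1]$.

(c) The space $Q[d]$ is finite dimensional, and the map
$y\mapsto B_{2d-1}(y,\cdot)$ identifies it with the dual of $V[d]/TV[d-1]$.
\end{prop}

\begin{proof}
For $d=0$ everything is clear, so let $d>0$.

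(a) A non-zero $a\in Q[d]$ lies in $E_r$ but not in $E_{r+1}$ for some
$r\geq1$. By (\ref{symbol}), $(2H-r)a\in E_{r+1}$, which forces $r=2d$. This
gives the first two claims. Then $(H-d)a$ lies in $Q[d]\cap E_{2d+1}$, so it
is zero.

(b) We use induction on $d$. For $d=1$ we have
$KV[1]\subseteq V[0]\cap\ker p=0$. For $d\neq1$ the space $V[d-1]$ is
spanned by vectors $T^ja$ with $a\in Q[d']$ and $d'>0$. For them
$$KT^{j+1}a=(j+1)(2d'+j)\,T^ja.$$
So $K$ maps $TV[d-1]$ onto $V[d-1]$, and the claim follows.

(c) The function $B_{2d-1}(y,\cdot)$ vanishes on $V[d']$ for $d'\neq d$. By
(a) and (\ref{forms}) it vanishes on $TV$, and it is not zero if $y\neq0$. If
such a $y$ lies in $V_n$, it pairs with $V_{2d-n}$, so $n\leq2d-n_0$. Hence
$Q[d]$ is finite dimensional. The map is injective, and by (b) the dimension
of its target is at most $\dim Q[d]$.
\end{proof}

Let $S[d]$ be the space of $y\in Q[d]$ with $B_{2d-1}(y,C_2(V))=0$, and let
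$S=\oplus_dS[d]$.

\begin{prop}\label{complement}
The space $S$ is bounded, and $\dim S=\dim V/C_2(V)$. More precisely,
$a_{(l)}S=0$ for $a\in Q[\Delta]$ and $l\geq2\Delta$.
\end{prop}

\begin{proof}
The space $C_2(V)$ is homogeneous for the new grading and contains $TV$. By
Proposition \ref{dual}(c), $S[d]$ is dual to the image of $V[d]$ in
$V/C_2(V)$. This gives the dimension.

Let $a\in Q[\Delta]$ and $y\in S[d]$. Suppose that $a_{(l)}y\neq0$ for some
$l\geq2\Delta$, and take the largest such $l$. By (\ref{comm}), the vector
$c=a_{(l)}y$ satisfies
$$Kc=(2\Delta-l-2)\,a_{(l+1)}y=0.$$
So $c\in Q[d']$ with $d'=\Delta+d-l-1$. We use (\ref{borcherds}) for $a$ and
$y$, with this $l$ and with
$$m=2\Delta-2-l,\qquad k=2d-1-l.$$
Only $j=0$ contributes to the left hand side, and $m+k=2d'-1$. For any
$b\in V$ we obtain
\begin{multline*}
B_{2d'-1}(c,b)=\sum_{j\geq0}(-1)^j\binom lj
\Bigl(B_{2\Delta-2-j}(a,y_{(k+j)}b)\\
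-(-1)^lB_{2d-1-j}(y,a_{(m+j)}b)\Bigr).
\end{multline*}
The first term in the bracket vanishes because $a\in E_{2\Delta}$. The second
vanishes for $j\geq1$ because $y\in E_{2d}$. It also vanishes for $j=0$,
because $m\leq-2$ and so $a_{(m)}b\in C_2(V)$. Thus
$c\in Q[d']\cap E_{2d'+1}=0$, a contradiction.

By Proposition \ref{dual}(b), the vectors $T^ja$ with $a$ in the spaces
$Q[\Delta]$ span $V$. The mode $(T^ja)_{(n)}$ is a multiple of $a_{(n-j)}$,
so $S$ is bounded.
\end{proof}

\section{Twisted regularity}

We can now put the two cases together with the results of Sections 2 and 3.

\begin{theo}\label{main}
Let $V$ be a simple vertex operator algebra which is not $C_2$-cofinite, and
let $g$ be an automorphism of finite order. Then every non-zero ordinary
$g$-twisted module $M$ is contained in a weak $g$-twisted module
$\widehat M$ of which it is not a direct summand. The operator $L_0$ has no
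eigenvectors in $\widehat M/M$.
\end{theo}

\begin{proof}
Since $V\neq C_2(V)$, the function $p$ of Section 4 exists. If
$p(L_1U)\neq0$, then $V$ has a bounded subspace of infinite dimension by
Proposition \ref{null}. Otherwise it has one by
Proposition \ref{complement}. By Proposition \ref{transfer} the same is true
of $M$, and we apply Proposition \ref{completion}.
\end{proof}

In particular, $V$ is $C_2$-cofinite as soon as one non-zero ordinary twisted
module is injective among weak twisted modules.

\begin{coro}\label{regular}
Let $V$ be a simple vertex operator algebra and let $g$ be an automorphism of
finite order. If $V$ is $g$-regular and has a non-zero weak $g$-twisted
module, then $V$ is $C_2$-cofinite.
\end{coro}

\begin{proof}
By $g$-regularity there is a non-zero ordinary $g$-twisted module, and it is
a direct summand of every weak $g$-twisted module that contains it.
\end{proof}

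Recall that $V$ is $g$-rational if all admissible $g$-twisted modules are
completely reducible \cite{DLM2}.

\begin{coro}
For a simple vertex operator algebra of CFT type and an automorphism $g$ of
finite order, the following conditions are equivalent.

(1) The algebra is $g$-regular and has a non-zero weak $g$-twisted module.

(2) The algebra is $g$-rational and $C_2$-cofinite.
\end{coro}

\begin{proof}
It is standard that $g$-regularity implies $g$-rationality, see
\cite[Section 1.2]{SY}. So (1) implies (2) by Corollary \ref{regular}. The
converse consists of two known theorems. A $g$-rational $C_2$-cofinite
algebra of CFT type is $g$-regular by \cite{Y}, see also
\cite[Theorem 2.10]{SY}. A simple $C_2$-cofinite algebra has an irreducible
$g$-twisted module by \cite{DLM3}.
\end{proof}

When no shift is needed, the proof gives an explicit inequality.

\begin{coro}\label{bound}
Let $V$ be simple and of CFT type, with $L_1V_1=0$. For any non-zero ordinary
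$g$-twisted module $M$, the dimension of $V/C_2(V)$ is at most the dimension
of
$$\{v\in M\ :\ a_{(n)}v=0\ \text{for all homogeneous $a$ and all }
n>3\wt a-1\}.$$
\end{coro}

\begin{proof}
We may take $e=\omega$ in Lemma \ref{shift}. Then
Proposition \ref{complement} gives $a_{(n)}S=0$ for all homogeneous $a$ and
$n\geq2\wt a$. Choose $w\in M$ whose weight is lowest in its class modulo
$\frac1t\ZZ$, so that $a_{(m)}w=0$ for $m>\wt a-1$. Now apply
Proposition \ref{transfer} with $N=2\wt a$.
\end{proof}

\section{Concluding remarks and open questions}

We end with some questions that the argument does not answer.

\noindent$\bullet$
Our method starts from a twisted module and does not produce one. Whether the
hypothesis on the twisted sector can be removed from
Corollary \ref{regular} is the separate problem of the existence of twisted
modules.

\noindent$\bullet$
Finite dimensionality of the weight spaces of $M$ is used to spread a bounded
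subspace over infinitely many weights. We do not know whether
Theorem \ref{main} extends to all admissible modules.

\noindent$\bullet$
For $g=1$, the space in Corollary \ref{bound} with $2\wt a$ in place of
$3\wt a$ is dual to $M'/C_2(M')$, where $M'$ is the contragredient module.
Does finite dimensionality of this smaller space already imply that $V$ is
$C_2$-cofinite?

\noindent$\bullet$
By \cite{DGRZ}, a simple rational algebra of CFT type is $C_2$-cofinite if it
is finitely strongly generated. To remove the last assumption, it would be
enough by our results to find one non-zero ordinary module, twisted or not,
whose bounded subspaces are all finite dimensional. We have not been able to
derive this from rationality.

\end{document}
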